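\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Real-analytic approximation of Zoll metrics on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that real-analytic Zoll metrics are $C^\infty$-dense among all smooth Zoll metrics on the two-sphere. More precisely, every smooth Zoll metric is the initial point of a path of Zoll metrics which are real-analytic at all positive times, are conformal to it, and retain all of its isometries. No assumption of symmetry, positive curvature or closeness to the round metric is needed.
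\end{abstract}

\maketitle

A Riemannian metric is \textit{Zoll} if its geodesics are simple closed curves of a common length. This paper concerns the following approximation problem.

\begin{problem}
\label{Prob}
Is every smooth Zoll metric on $S^2$ a limit of real-analytic Zoll metrics?
\end{problem}

The usual smoothing procedures do not answer this question, because they do not keep the geodesics closed. By the uniformization theorem it is enough to consider metrics $e^{2u}g_0$, where $g_0$ is the round metric.

We have not seen Problem \ref{Prob} stated in print, but it reflects an old division in the subject. The surfaces of revolution found by Zoll \cite{ZOL} are analytic, and Funk \cite{FUN} sought further examples in the form of power series. The existence theorem that Funk anticipated was proved by Guillemin \cite{GUI} with the Nash--Moser theorem. It produces smooth metrics close to $g_0$. Metrics of revolution are given by an explicit formula involving one odd function \cite[Chapter 4]{BES}, so for them one can approximate that function. No such formula is known in general.

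The closest earlier work is that of LeBrun and Mason \cite{LM1}. They collapse the boundary of a disk bundle over a Zoll sphere along the geodesics, and identify the resulting compact complex surface with $\C P^2$. The metric is then encoded by a family of holomorphic disks bounded by a real surface. In the opposite direction, they construct Zoll metrics from surfaces near the standard one \cite{LM1} and, more generally, from \textit{docile} surfaces, which satisfy a global transversality condition \cite{LM2}. We use their forward construction to solve Problem \ref{Prob} with no such restriction.

\begin{theorem}
\label{MainThm}
Let $g=e^{2u}g_0$ be a smooth Zoll metric on $S^2$. There is a continuous path $u_t$ in $C^\infty(S^2)$, $0\leq t\leq 1$, with $u_0=u$, such that for every $t>0$ the function $u_t$ is real-analytic and the metric $g_t=e^{2u_t}g_0$ is Zoll.
\end{theorem}

LeBrun and Mason conjectured that the moduli space of Zoll metrics on $S^2$ is connected \cite[Conjecture 5.1]{LM1}. We do not prove this conjecture. Theorem \ref{MainThm} shows that every path component contains an analytic metric, so that it would suffice to join the analytic Zoll metrics to the round one.

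The proof approximates the boundary surface of the disks instead of the metric. We describe the disks by first integrals whose Fourier series on each tangent circle are one-sided. This point of view is familiar from transport twistor spaces, see \cite{BLP}, and also \cite{BP} for recent work on Zoll magnetic structures. The conformal factor of the metric is then simply the size of a residue. The persistence of holomorphic disks under a change of totally real boundary condition is a well-developed subject \cite{GLO}, and it underlies the constructions in \cite{LM1,LM2}. We give a direct proof of the version that we need, including analytic dependence on the disk.

Section \ref{SecProof} deduces Theorem \ref{MainThm} from three propositions, which are proved in Sections \ref{SecDict} and \ref{SecStab}. In Section \ref{SecSym} we show that the path can be chosen to preserve all isometries of $g$.

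\section{Proof of Theorem \ref{MainThm}}
\label{SecProof}

We begin by fixing notation. The dot and cross products are extended complex bilinearly to $\C^3$. Let
$$X:=\{\zeta\in\C^3:\zeta\cdot\zeta=1\},\qquad \Omega_\zeta(u,v):=\det(\zeta,u,v)\quad(u,v\in T_\zeta X).$$
Then $\Omega$ is a nowhere vanishing holomorphic two-form on $X$, and
\begin{equation}
\label{cross}
u\times v=\Omega_\zeta(u,v)\,\zeta\qquad(u,v\in T_\zeta X).
\end{equation}
The form $\omega:=\im\Omega$ is real-analytic and symplectic, and it changes sign under $\zeta\mapsto-\zeta$.

Let $P=SO(3)$ be the manifold of positive orthonormal frames $A=(e_1,e_2,e_3)$ of $\R^3$. We view it as a circle bundle over $S^2$ with projection $x=e_3$. Put $n(A):=e_1+ie_2$, so that $n\cdot n=0$. For $\mu=e^{i\theta}$ in the unit circle $\T$, let $A\mu$ be the frame obtained by rotating $A$ about $e_3$ through the angle $\theta$. Thus $n(A\mu)=\mu^{-1}n(A)$.

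Given a smooth function $R>0$ on $S^2$, we identify $P$ with the unit tangent bundle of $R^2g_0$ by $A\mapsto(x,e_2/R)$. The Liouville contact form is then $R\alpha$, where $\alpha:=e_2\cdot de_3$. The kernel of $d(R\alpha)$ is spanned by the geodesic vector field.

\begin{definition}
A smooth map $f:P\to X$ is \textit{admissible with radius $R$} if, for every $A\in P$, its Fourier series on the circle through $A$ has the form
\begin{equation}
\label{adm}
f(A\mu)=\frac{R(x)\,n(A)}{2\mu}+\sum_{m\geq0}c_m(A)\,\mu^{2m+1}\qquad(\mu\in\T).
\end{equation}
A \textit{twistor sphere} is a smoothly embedded two-sphere $N\subset X$ such that $N=-N$ and $\omega$ vanishes on $TN$.
\end{definition}

For example, $f=e_1=(n+\bar n)/2$ is admissible with radius $1$ and takes values in the twistor sphere $X\cap\R^3$. It sends a great circle to its pole. The next two propositions extend this picture to all Zoll metrics. They are a reformulation of the LeBrun--Mason correspondence.

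\begin{proposition}
\label{PropMetric}
Let $f$ be admissible with radius $R$ and take values in a twistor sphere $N$. Then $f^*\Omega=d(R\alpha)$. Consequently, $f$ is a submersion onto $N$, the form $\Omega$ is nondegenerate on $TN$, the kernel of $df$ is spanned by the geodesic vector field of $R^2g_0$, and $R^2g_0$ is Zoll.
\end{proposition}

\begin{proposition}
\label{PropLM}
Let $g$ be a smooth Zoll metric on a two-sphere $M$. There are an admissible map with values in a twistor sphere, a diffeomorphism $\chi:M\to S^2$ and a constant $c>0$ such that $g=c\,\chi^*(R^2g_0)$, where $R$ is the radius of the map.
\end{proposition}

A map $j:S^2\to\C^3$ is \textit{odd} if $j(-p)=-j(p)$. Every twistor sphere $N$ is the image of an odd embedding: the quotient $N/\{\pm1\}$ is diffeomorphic to $\R P^2$, and one lifts a diffeomorphism.

\begin{proposition}
\label{PropStab}
Let $j:S^2\to X$ be an odd embedding onto a twistor sphere $N$, and let $f:P\to N$ be admissible with radius $R$. There is $\epsilon>0$ such that to each smooth odd map $k:S^2\to X$ with $\|k-j\|_{C^3}<\epsilon$ one can assign an admissible map $f_k:P\to k(S^2)$ whose radius $R_k$ has the following properties.
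\begin{enumerate}[\rm(i)]
\item The map $k\mapsto R_k$ is continuous for the $C^\infty$ topologies, and $R_j=R$.
\item If $k$ is real-analytic, then so is $R_k$.
\end{enumerate}
\end{proposition}

The remaining ingredient is the approximation of twistor spheres. It is an application of Moser's method \cite{MOS}.

\begin{lemma}
\label{LemApprox}
Let $j:S^2\to X$ be an odd embedding onto a twistor sphere. There is a path $j_t$, $0\leq t\leq t_0$, of odd embeddings onto twistor spheres, continuous in $C^\infty$, such that $j_0=j$ and $j_t$ is real-analytic for $t>0$.
\end{lemma}

\begin{proof}
Throughout, $t$ is sufficiently small. Apply the heat semigroup of $g_0$ for time $t$ to the components of $j$. This gives odd maps $k_t:S^2\to\C^3$, continuous in $C^\infty$ and analytic for $t>0$. The function $k_t\cdot k_t$ is close to $1$, so
$$i_t:=\frac{k_t}{\sqrt{k_t\cdot k_t}}$$
is a path of odd embeddings into $X$ with the same regularity, and $i_0=j$.

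By Stokes' theorem, $\int_{S^2}i_t^*\omega=\int_{S^2}j^*\omega=0$. Hence $i_t^*\omega=d\sigma_t$, where $\sigma_t:=d^*\Delta^{-1}i_t^*\omega$ and $\Delta^{-1}$ is the Green operator of the Hodge Laplacian of $g_0$. The one-forms $\sigma_t$ are continuous in $C^\infty$, and $\sigma_0=0$. They are analytic for $t>0$ by elliptic regularity. Like $i_t^*\omega$, they change sign under the antipodal map.

Fix a small tubular neighborhood $W=-W$ of $j(S^2)$ in $X$. For $\zeta$ near $\overline W$, let $p_t(\zeta)$ be the unique point $p\in S^2$ which minimizes the Euclidean distance $|i_t(p)-\zeta|$. By the implicit function theorem, the maps $p_t$ are smooth, depend continuously on $t$ in $C^\infty$, and are analytic for $t>0$. They are odd, and $p_t\circ i_t$ is the identity.

Since $\sigma_t$ is small, the closed forms
$$\omega_{t,s}:=\omega-s\,d(p_t^*\sigma_t),\qquad 0\leq s\leq1,$$
are nondegenerate on $W$. Also $i_t^*\omega_{t,1}=0$. Define vector fields $Y_{t,s}$ by
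$$\omega_{t,s}(Y_{t,s},\,\cdot\,)=p_t^*\sigma_t,$$
and let $\phi_{t,s}$ be their flow in the variable $s$, with $\phi_{t,0}$ the identity. The fields tend to zero with $t$, so $\phi_{t,1}^{-1}$ is defined on a fixed neighborhood of $j(S^2)$. Cartan's formula shows that $\phi_{t,s}^*\omega_{t,s}$ is independent of $s$, and hence equal to $\omega$. Therefore $j_t:=\phi_{t,1}^{-1}\circ i_t$ satisfies
$$j_t^*\omega=i_t^*\omega_{t,1}=0.$$

Both $\omega_{t,s}$ and $p_t^*\sigma_t$ change sign under $\zeta\mapsto-\zeta$. Thus the flow commutes with this map, and $j_t$ is odd. For fixed $t>0$ the field $Y_{t,s}(\zeta)$ is analytic in $(s,\zeta)$, so $j_t$ is analytic. Continuity in $t$ follows from the continuous dependence of flows on vector fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Take $f$, $N$, $R$, $\chi$ and $c$ from Proposition \ref{PropLM}. Since $g$ is conformal to $g_0$, the map $\chi$ is a conformal diffeomorphism of the round sphere, possibly reversing orientation. In particular it is analytic.

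Choose an odd embedding $j$ onto $N$, and let $j_t$ be given by Lemma \ref{LemApprox}. After decreasing $t_0$, Proposition \ref{PropStab} provides admissible maps with values in the twistor spheres $j_t(S^2)$. Their radii $R_t$ are continuous in $C^\infty$ and analytic for $t>0$, and $R_0=R$. By Proposition \ref{PropMetric}, the metrics
$$g_t:=c\,\chi^*(R_t^2g_0)$$
are Zoll. They are conformal to the round metric, analytic for $t>0$, and equal to $g$ at $t=0$. Rescaling the parameter interval finishes the proof.
\end{proof}

\section{Admissible maps and Zoll metrics}
\label{SecDict}

Here we prove Propositions \ref{PropMetric} and \ref{PropLM}. Both this section and the next rely on the following observation. We write $W^{1,2}(\T)$ for the Sobolev space on the circle, which is a Banach algebra of continuous functions.

\begin{lemma}
\label{LemRes}
Let $\zeta,u,v:\T\to\C^3$ be odd maps of class $W^{1,2}$ with no Fourier frequencies below $-1$. Denote their coefficients of $\mu^{-1}$ by $\zeta_{-1},u_{-1},v_{-1}$. Assume that $\zeta_{-1}\neq0$, that $\zeta(\mu)\in X$ and $u(\mu),v(\mu)\in T_{\zeta(\mu)}X$, and that $\varphi:=\Omega_\zeta(u,v)$ is real on $\T$. Then there is $c\in\C$ such that
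$$u_{-1}\times v_{-1}=c\,\zeta_{-1}\qquad\text{and}\qquad\varphi(\mu)=c\mu^{-1}+\bar c\mu.$$
\end{lemma}

\begin{proof}
The maps $\mu\zeta$, $\mu u$ and $\mu v$ extend holomorphically to the unit disk. Hence $\varphi=\det(\zeta,u,v)$ extends meromorphically, with no pole except possibly at $0$. By \eqref{cross}, the identity
$$(\mu u)\times(\mu v)=(\mu\varphi)(\mu\zeta)$$
holds on $\T$, and therefore in the disk. Since $\mu\zeta$ does not vanish at $0$, the function $\mu\varphi$ is holomorphic there. Its value $c$ at $0$ satisfies the first equation. Thus $\varphi$ has no frequencies below $-1$. It is also real and odd, which gives the second equation.
\end{proof}

Let $\theta_{lm}:=e_m\cdot de_l$. The forms $\theta_{12},\theta_{13},\theta_{23}$ are a coframe on $P$, and $d\theta_{lm}=\sum_q\theta_{lq}\wedge\theta_{qm}$. With $\beta:=\theta_{13}+i\theta_{23}$, we have
\begin{equation}
\label{structure}
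dn=-i\theta_{12}\,n+\beta\,e_3,\quad d\beta=-i\theta_{12}\wedge\beta,\quad n\times e_3=in,\quad \re(i\beta)=\alpha.
\end{equation}
The residue $a:=Rn/2$ in \eqref{adm} therefore satisfies
\begin{equation}
\label{da}
2\,da=\tau\,n+R\beta\,e_3,\qquad \tau:=dR-iR\theta_{12}.
\end{equation}

If $f$ is admissible and $U\in T_AP$, let $u_U(\mu)$ be the derivative of $A\mapsto f(A\mu)$ in the direction $U$. By \eqref{adm}, the map $u_U$ is odd, has no frequencies below $-1$, and has $da(U)$ as its coefficient of $\mu^{-1}$. Note that $u_U(1)=df(U)$.

\begin{proof}[Proof of Proposition \ref{PropMetric}]
Let $U,V\in T_AP$. The vectors $u_U(\mu)$ and $u_V(\mu)$ are tangent to $N$, on which $\Omega$ is real. Lemma \ref{LemRes}, with $\zeta(\mu)=f(A\mu)$, gives
$$f^*\Omega(U,V)=2\re c,\qquad\text{where}\quad da(U)\times da(V)=c\,a.$$
By \eqref{structure} and \eqref{da},
$$da(U)\times da(V)=\frac{iR}{4}\,(\tau\wedge\beta)(U,V)\,n,\qquad \tau\wedge\beta=d(R\beta).$$
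Hence $2c=d(iR\beta)(U,V)$, and taking real parts yields $f^*\Omega=d(R\alpha)$.

The form $d(R\alpha)$ has rank two everywhere. Thus $f:P\to N$ is a submersion, and it is onto because $P$ is compact and $N$ is connected. Moreover, $\Omega$ is nondegenerate on $TN$ and $\ker df=\ker d(R\alpha)$. The orbits of the geodesic flow are therefore the components of the fibers of $f$, which are circles. Finally, by a theorem of Gromoll and Grove \cite{GG}, if all geodesics of a metric on $S^2$ are closed, then they are simple and have the same length.
\end{proof}

We turn to the converse. Let $(M,g)$ be an oriented Riemannian two-sphere. The group $\T$ acts by rotations on its unit tangent bundle $SM$. Consider the bundle of closed disks
$$Z:=(SM\times\Db)/\!\sim,\qquad(\lambda v,w)\sim(v,\lambda^2w)\quad(\lambda\in\T).$$
If $J$ denotes rotation by $\pi/2$, the map
$$[v,w]\mapsto[(v+iJv)+w(v-iJv)]$$
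identifies $Z$ with one of the two halves into which $\mathbb{P}(TM)$ divides $\mathbb{P}(TM\otimes\C)$. The boundary point $[v,1]$ is the line spanned by $v$. The section $w=0$ represents the conformal structure of $g$. The result that we need is proved in \cite[Section 4]{LM1} and summarized in the introduction of \cite{LM2}.

\begin{theorem}[LeBrun--Mason]
\label{ThmLM}
If $g$ is a smooth Zoll metric, there are a smoothly embedded real projective plane $N_0\subset\C P^2$ and a smooth map $\Psi:Z\to\C P^2$ with the following properties.
\begin{enumerate}[\rm(i)]
\item The map $\Psi$ is holomorphic on each fiber, and it takes the interior of $Z$ diffeomorphically onto $\C P^2\setminus N_0$.
\item It maps $\partial Z=\mathbb{P}(TM)$ onto $N_0$, and the fibers of this map are the tangent lifts of the geodesics.
\item It maps the section $w=0$ onto the conic $Q:=\{[z]:z\cdot z=0\}$.
\item The two-form
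$$\Upsilon:=\pm\frac{z_1\,dz_2\wedge dz_3+z_2\,dz_3\wedge dz_1+z_3\,dz_1\wedge dz_2}{(z\cdot z)^{3/2}}$$
is real on $TN_0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Proposition \ref{PropLM}]
The map $e_3\mapsto[e_1+ie_2]$ identifies $S^2$ with $Q$. By (i) and (iii), the restriction of $\Psi$ to the section $w=0$ then defines a diffeomorphism $\chi:M\to S^2$. We use it to identify $M$ with $S^2$.

The projection $X\to\C P^2\setminus Q$ is a double covering, and it pulls $\Upsilon$ back to $\pm\Omega$. We claim that
$$SM\times(\Db\setminus\{0\})\to\C P^2\setminus Q,\qquad(v,\mu)\mapsto\Psi[v,\mu^2],$$
lifts to a map $F$ into $X$. For $v$ in a small open set and $w$ near $0$, an affine chart gives homogeneous coordinates $\psi(v,w)$ of $\Psi[v,w]$ which are smooth, and holomorphic in $w$. The disks are transverse to $Q$ by (i) and (iii). Thus $\psi\cdot\psi=w\,q(v,w)$, with $q$ smooth, holomorphic in $w$ and nonzero. The local lifts are
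\begin{equation}
\label{lift}
\pm\frac{\psi(v,\mu^2)}{\mu\sqrt{q(v,\mu^2)}}.
\end{equation}
They are single-valued, so there is no monodromy around $\mu=0$. Since $[\lambda v,\mu^2]=[v,(\lambda\mu)^2]$, there is none around a fiber of $SM$ either. These two loops generate the fundamental group of $SM\times(\Db\setminus\{0\})$, which proves the claim.

Uniqueness of lifts gives $F(\lambda v,\mu)=F(v,\lambda\mu)$. By \eqref{lift}, the map $\mu F(v,\mu)$ extends smoothly across $\mu=0$, and it is even and holomorphic in $\mu$. Its value $a(v)$ at $0$ is a nonzero vector representing the point of $Q$ which corresponds to the base point $x$ of $v$. Hence
$$a(v)=\tfrac12R\,n(A(v))$$
for a unique $R>0$ and a unique frame $A(v)$ over $x$, both smooth in $v$. Since $a(\lambda v)=\lambda^{-1}a(v)$, the number $R$ depends only on $x$, and $A(\lambda v)=A(v)\lambda$. In particular, $v\mapsto A(v)$ is a diffeomorphism from $SM$ to $P$.

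Define $f(A(v)):=F(v,1)$. Then $f(A(v)\mu)=F(v,\mu)$ for $\mu\in\T$, so $f$ is admissible with radius $R$. By (ii) and oddness, its image is the whole preimage $N$ of $N_0$ in $X$. Thus $N$ is a connected double cover of a projective plane, and by (iv) it is a twistor sphere.

It remains to compare $g$ with $\tilde g:=R^2g_0$. Let $v(t)$ be the velocity of a unit speed geodesic of $g$. By (ii) and continuity, $f(A(v(t)))$ is constant. By Proposition \ref{PropMetric}, the curve $A(v(t))$ is a reparametrized orbit of the geodesic flow of $\tilde g$. Therefore $g$ and $\tilde g$ have the same unparametrized geodesics, and $v$ is parallel to $e_2(A(v))$ for every $v\in SM$.

Replacing $v$ by $Jv$ rotates $A(v)$ through a right angle. So $g$-orthogonal lines are $\tilde g$-orthogonal, which means that $\tilde g=e^{2\rho}g$ for some function $\rho$. A geodesic of $g$ is an unparametrized geodesic of $e^{2\rho}g$ only if the normal derivative of $\rho$ vanishes along it. This holds for all geodesics, so $\rho$ is constant.
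\end{proof}

\section{Stability of admissible maps}
\label{SecStab}

This section is devoted to Proposition \ref{PropStab}. For each frame $A$ we look for a loop in $k(S^2)$ with a Fourier series as in \eqref{adm}. As an equation in $\C^3$ this is overdetermined. We correct this with an extra unknown $s$, which the equation of $X$ will force to vanish.

\subsection{The equation}
All functions on $\T$ in this section are of class $W^{1,2}$, and all linear spaces are regarded as real. Let $E$ be the Hilbert space of quadruples $\xi=(\gamma,r,h,s)$, where
\begin{itemize}
\item $\gamma:\T\to\R^3$ is odd, and $r\in\R$;
\item $h:\T\to\C^3$ is odd and has only positive frequencies;
\item $s:\T\to\C$ is even and has only negative frequencies.
\end{itemize}
Let $E'$ be the space of pairs consisting of an odd map $\T\to\C^3$ and an even function $\T\to\R$. For an odd map $k:S^2\to\C^3$, a frame $A\in P$, and $\xi\in E$ with $\gamma$ nowhere zero, put
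$$\Phi(k,A,\xi):=\left((1+s)\,k\Bigl(\frac{\gamma}{|\gamma|}\Bigr)-\frac{r\,n(A)}{2\mu}-h,\ \ \gamma\cdot\gamma-1\right)\in E'.$$

By the standard differentiability properties of composition on $W^{1,2}(\T)$, the map $\Phi$ is of class $C^m$ when $k$ ranges over the odd maps of class $C^{m+2}$. If $k$ is fixed and analytic, then $\Phi$ is analytic in $(A,\xi)$. Indeed, $p\mapsto k(p/|p|)$ then extends holomorphically to a neighborhood of $\R^3\setminus\{0\}$ in $\C^3$. Composition with this extension is holomorphic on the open set of $W^{1,2}$ loops in that neighborhood.

The given admissible map provides solutions of $\Phi(j,A,\xi)=0$, namely
$$\xi_A:=\left(j^{-1}(f(A\mu)),\ R(x),\ f(A\mu)-\frac{R(x)n(A)}{2\mu},\ 0\right).$$
They depend smoothly on $A$.

\begin{lemma}
\label{LemSlack}
If $k$ takes values in $X$, $\Phi(k,A,\xi)=0$ and $|s|<1$ on $\T$, then $s=0$.
\end{lemma}

\begin{proof}
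Let $\zeta:=rn(A)/(2\mu)+h$. The equation gives $\zeta\cdot\zeta=(1+s)^2$. The left side has no negative frequencies, because $n\cdot n=0$ and $h$ has only positive ones. The right side has no positive frequencies, and its mean is $1$. Hence $(1+s)^2=1$, and so $s=0$.
\end{proof}

\subsection{The linearization}

\begin{lemma}
\label{LemIso}
For every $A\in P$, the derivative $D_\xi\Phi(j,A,\xi_A):E\to E'$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $\zeta(\mu):=f(A\mu)$, $n:=n(A)$ and $a:=Rn/2$. Radial variations of $\gamma$ do not affect the first component of $\Phi$, and they are mapped isomorphically onto the second factor of $E'$. Tangential variations do not affect the second component. Through $dj$, they correspond to the odd maps $\eta:\T\to\C^3$ with $\eta(\mu)\in T_{\zeta(\mu)}N$. It is therefore enough to show that
$$L(\eta,r,h,s):=\eta+s\zeta-\frac{rn}{2\mu}-h$$
is a bijection onto the space of odd maps $\T\to\C^3$.

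Recall the maps $u_U$, $U\in T_AP$, from Section \ref{SecDict}. By Proposition \ref{PropMetric}, the vectors $u_U(\mu)$ span $T_{\zeta(\mu)}N$ for each $\mu\in\T$, and $\Omega$ is nondegenerate on this plane. In particular they span $T_{\zeta(\mu)}X$ over $\C$.

We first prove injectivity. Suppose that
$$\eta+s\zeta=\frac{rn}{2\mu}+h.$$
Taking the dot product with $\zeta$ gives $s=\zeta\cdot(rn/(2\mu)+h)$. The right side has no negative frequencies, since $a\cdot n=0$. Hence $s=0$, and $\eta=rn/(2\mu)+h$.

Now apply Lemma \ref{LemRes} to $\zeta$, $\eta$ and $u_U$. By \eqref{structure} and \eqref{da},
$$\frac{rn}{2}\times da(U)=\frac{ir\beta(U)}{2}\,a,$$
and therefore
\begin{equation}
\label{pair}
\Omega\bigl(\eta(\mu),u_U(\mu)\bigr)=r\,\re\bigl(i\beta(U)\mu^{-1}\bigr)\qquad(\mu\in\T).
\end{equation}
Take $\mu=1$, and let $U$ be the geodesic vector at $A$. The left side vanishes because $u_U(1)=df(U)=0$. The right side is $r\alpha(U)$, and $\alpha(U)\neq0$. So $r=0$. Then \eqref{pair} says that $\eta(\mu)$ is $\Omega$-orthogonal to $T_{\zeta(\mu)}N$. Hence $\eta=0$ and $h=0$.

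We now prove surjectivity. Choose $m\in\C^3$ with $a\cdot m=1$, and put
$$\kappa:=\mu\,\zeta\cdot m,\qquad b:=(1-\kappa)\zeta+\mu m.$$
The function $\kappa$ is even and extends holomorphically to the disk, with $\kappa(0)=1$. Thus $b$ is odd with only positive frequencies. Moreover $\zeta\cdot b=1$.

Let $y:\T\to\C^3$ be odd. Write the even function $\zeta\cdot y$ as $q_-+q_+$, where $q_-$ has only negative and $q_+$ only nonnegative frequencies. Then
$$q_-\zeta+q_+b=L(0,0,-q_+b,q_-).$$
After subtracting this from $y$, we may assume that $\zeta\cdot y=0$, that is, $y(\mu)\in T_{\zeta(\mu)}X$.

Fix a basis $U_1,U_2,U_3$ of $T_AP$ and put $u_l:=u_{U_l}$. We can write $y=\sum_lv_lu_l$ with even complex functions $v_l$ of class $W^{1,2}$, for instance by taking the solution of least norm at each point. The Schwarz integral, which preserves $W^{1,2}$, gives even functions $w_l$ with only nonnegative frequencies such that $\im w_l=\im v_l$ on $\T$. We are free to add real constants to them. Then
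$$y=\eta+\sum_lw_lu_l,\qquad\eta:=\sum_l(v_l-w_l)u_l,$$
and $\eta$ is odd and tangent to $N$. The map $\sum_lw_lu_l$ is odd and has no frequencies below $-1$. Its coefficient of $\mu^{-1}$ is
$$\sum_lw_l(0)\,da(U_l)\in\C n\oplus\C e_3.$$
Since $\theta_{12},\re\beta,\im\beta$ form a coframe, \eqref{da} shows that
$$da(T_AP)\oplus\R n=\C n\oplus\C e_3.$$
We can therefore choose the real constants so that this coefficient is a real multiple of $n$. Then $y$ lies in the range of $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropStab}]
The map $\Phi$ is of class $C^1$ for $k\in C^3$, and the set of triples $(j,A,\xi_A)$ is compact. By Lemma \ref{LemIso} and the implicit function theorem, there are $\delta,\epsilon>0$ with the following property. For every odd $k$ with $\|k-j\|_{C^3}<\epsilon$ and every $A\in P$, the equation $\Phi(k,A,\xi)=0$ has exactly one solution
$$\xi_{k,A}=(\gamma_{k,A},r_{k,A},h_{k,A},s_{k,A})$$
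with $\|\xi_{k,A}-\xi_A\|<\delta$, and $D_\xi\Phi$ is invertible at this solution. We take $\delta$ small enough that $r_{k,A}>0$ and $|s_{k,A}|<1$.

Apply the implicit function theorem again at each of these solutions. It shows that, for every $m\geq1$, the map $(k,A)\mapsto\xi_{k,A}$ is of class $C^m$ when $k$ ranges over $C^{m+2}$. Since $P$ is compact, the function $A\mapsto r_{k,A}$ depends continuously on $k$ in the $C^\infty$ topologies. If $k$ is analytic, then $A\mapsto\xi_{k,A}$ is analytic, by the analytic implicit function theorem in Banach spaces \cite{WHI}.

For $\lambda\in\T$, the substitution $\mu\mapsto\lambda\mu$ is an isometry of $E$. It takes $\xi_A$ to $\xi_{A\lambda}$, and it takes solutions for $A$ to solutions for $A\lambda$. By uniqueness,
$$\gamma_{k,A\lambda}(\mu)=\gamma_{k,A}(\lambda\mu),\qquad r_{k,A\lambda}=r_{k,A}.$$
Thus $R_k(x):=r_{k,A}$ is a well-defined function on $S^2$, and it satisfies (i) and (ii).

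Finally, let $k$ be smooth with values in $X$, and define the smooth map $f_k(A):=k(\gamma_{k,A}(1))$. By Lemma \ref{LemSlack},
$$f_k(A\mu)=k(\gamma_{k,A}(\mu))=\frac{R_k(x)\,n(A)}{2\mu}+h_{k,A}(\mu).$$
So $f_k$ is admissible with radius $R_k$.
\end{proof}

\section{Approximation with symmetries}
\label{SecSym}

We conclude by showing that the approximation need not destroy any symmetry.

\begin{theorem}
\label{ThmSym}
The path in Theorem \ref{MainThm} can be chosen so that every isometry of $g$ is an isometry of each $g_t$.
\end{theorem}

We first check that the metric determines the admissible map.

\begin{lemma}
\label{LemUnique}
Two admissible maps with the same radius $R$, both constant along the geodesic flow of $R^2g_0$, are equal.
\end{lemma}

\begin{proof}
We use the decomposition of Guillemin and Kazhdan \cite{GK}. The geodesic vector field is a sum $\eta_++\eta_-$ of two operators which respectively raise and lower the frequency on the fibers of $P$ by one. A function of the base point is annihilated by $\eta_-$ exactly when it is holomorphic, for one of the two orientations. Hence, if a smooth first integral has no negative frequencies, its term of frequency zero is holomorphic on $S^2$, and so is constant.

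Let $f$ and $\tilde f$ be the two maps, and let $w$ be a component of $f-\tilde f$. It is a first integral with only positive frequencies. Suppose that $w\not\equiv0$, and let $w_m$, $m\geq1$, be its lowest Fourier term that is not identically zero. Denote the third components of $f$ and $n$ by $f_3$ and $n_3$. Then $wf_3^m$ is a first integral with no negative frequencies, so $w_m(Rn_3/2)^m$ is constant. The function $n_3$ vanishes exactly over the two points $(0,0,\pm1)$. The constant is therefore zero, and $w_m\equiv0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSym}]
The conclusions of Theorem \ref{ThmLM} are unchanged if $\Psi$ is composed with an element of $SO(3,\C)$, and this group induces all M\"obius transformations of $Q$. We may thus compose $\chi$ in Proposition \ref{PropLM} with any M\"obius transformation. The isometry group $G$ of $R^2g_0$ is a compact group of conformal maps, so we can arrange that $G\subset O(3)$. Then $R$ is $G$-invariant.

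Let $T\in G$ and $\varepsilon:=\det T$. Define
$$\widehat T(e_1,e_2,e_3):=(\varepsilon Te_1,Te_2,Te_3),\qquad
T^\sharp\zeta:=\begin{cases}T\zeta&\text{if }\varepsilon=1,\\-T\bar\zeta&\text{if }\varepsilon=-1.\end{cases}$$
The map $\widehat T:P\to P$ commutes with the geodesic flow. The map $T^\sharp$ is a real-linear isometry of $\C^3$ which preserves $X$ and multiplies $\omega$ by $\varepsilon$. Moreover,
$$n(\widehat TA)=T^\sharp n(A),\qquad\widehat T(A\mu)=(\widehat TA)\mu^\varepsilon.$$
It follows that $T^\sharp\circ f\circ\widehat T^{-1}$ is admissible with radius $R$. Indeed, when $\varepsilon=-1$ the frequencies are reversed twice, once by $\mu\mapsto\mu^{-1}$ and once by complex conjugation. This map is constant along the geodesic flow, so Lemma \ref{LemUnique} gives
$$f\circ\widehat T=T^\sharp\circ f.$$
In particular $T^\sharp N=N$.

The maps $\pm T^\sharp$ form a compact group which acts on $N$ by isometries of the induced metric. By uniformization, there is a diffeomorphism $j:S^2\to N$ which makes this action orthogonal. The map $\zeta\mapsto-\zeta$ becomes an orthogonal involution without fixed points, that is, the antipodal map. So $j$ is odd, and $T^\sharp\circ j=j\circ T^\flat$ for some $T^\flat\in O(3)$.

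We use this $j$ in the proof of Theorem \ref{MainThm}. In Lemma \ref{LemApprox}, the heat semigroup, the normalization, the operator $d^*\Delta^{-1}$ and the nearest point maps all commute with the group actions. The forms $\omega_{t,s}$ and $p_t^*\sigma_t$ are both multiplied by $\varepsilon$ under $T^\sharp$, so the fields $Y_{t,s}$ are invariant. Hence $T^\sharp\circ j_t=j_t\circ T^\flat$ for all $t$.

Finally, the transformation
$$\bigl(\gamma(\mu),r,h(\mu),0\bigr)\mapsto\bigl(T^\flat\gamma(\mu^\varepsilon),r,T^\sharp h(\mu^\varepsilon),0\bigr)$$
is an isometry of the subspace $s=0$ of $E$. It takes $\xi_A$ to $\xi_{\widehat TA}$, and it takes zeros of $\Phi(j_t,A,\,\cdot\,)$ to zeros of $\Phi(j_t,\widehat TA,\,\cdot\,)$. By the uniqueness statement in the proof of Proposition \ref{PropStab}, we get $R_t\circ T=R_t$. Thus every $T\in G$ is an isometry of $R_t^2g_0$, as required.
\end{proof}

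\end{document}
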